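\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,eucal,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{conv}{Convention}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Op}{\mathsf{Op}}
\newcommand{\RelOp}{\mathsf{RelOp}}
\newcommand{\dSet}{\mathsf{dSet}}
\newcommand{\Opi}{\mathcal{O}\mathsf{p}_{\infty}}
\newcommand{\Den}{\mathbf{\Omega}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Env}{\operatorname{Env}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\colim}{\operatorname*{colim}}
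\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc.eq}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}
\title{A model category of relative operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{relative operads, localization, dendroidal sets, broad posets, Boardman--Vogt tensor product}
\subjclass{18N40, 18N55, 18N70, 18M60, 55U35}

\begin{abstract}
We construct a left proper combinatorial model structure on relative operads whose weak equivalences are the maps inducing equivalences of localizations, together with a Quillen equivalence to dendroidal sets. Its cofibrant objects are broad posets, so relative broad posets already model $\infty$-operads. On cofibrant objects, the classical Boardman--Vogt tensor product computes the tensor product of $\infty$-operads, although no model structure with these weak equivalences is monoidal. We also obtain a model structure on ordinary operads that presents connective spectra.
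\end{abstract}

\maketitle

\section*{Introduction}

A \textbf{relative operad} is a colored operad $\cO$ with a wide subcategory $W$ of its unary operations. Inverting $W$ up to coherent homotopy produces an $\infty$-operad $\cO[W^{-1}]$, its \textbf{localization}. Maps that induce equivalences of localizations are called \textbf{local equivalences}. Arakawa, Carmona, and Pratali \cite{ACP25} proved that localization induces an equivalence
\[
\RelOp[\loc^{-1}]\xrightarrow{\ \sim\ }\Opi .
\]

For categories, more is known. Barwick and Kan \cite{BK12} derive the corresponding equivalence from a Quillen equivalence: relative categories form a left proper model category whose cofibrant objects are relative posets. Homotopy colimits of $\infty$-categories can therefore be computed by strict colimits, and every $\infty$-category comes from a poset.

We prove the operadic version of this stronger theorem. The role of posets is played by \textbf{simple broad posets}. These are the operads with at most one operation for any given inputs and output, no nonidentity isomorphisms, and no operation with a repeated input.

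\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
The category $\RelOp$ has a left proper combinatorial model structure with the following properties.
\begin{enumerate}
\item The weak equivalences are the local equivalences.
\item There is an explicit Quillen equivalence $K\colon\dSet\rightleftarrows\RelOp\colon\Ex$ with the operadic model structure on dendroidal sets. For every relative operad, fibrant or not, $\Ex(\cO,W)$ represents $\cO[W^{-1}]$.
\item Every cofibrant object is a relative simple broad poset.
\end{enumerate}
\end{introthm}

In particular, the equivalence above holds for a much smaller class of operads.

\begin{introthm}[Corollary \ref{cor:posets}]\label{thm:B}
Localization induces an equivalence between the homotopy theory of relative simple broad posets and that of $\infty$-operads.
\end{introthm}

Both sides of the equivalence carry a tensor product: the Boardman--Vogt tensor product on $\RelOp$, and Lurie's on $\Opi$. The best one could hope for is a monoidal model structure on $\RelOp$. We show that this is impossible, but that the comparison of tensor products it was meant to provide does hold.

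\begin{introthm}[Theorems \ref{thm:tensor} and \ref{thm:nogo}]\label{thm:C}
\leavevmode
\begin{enumerate}
\item Localization carries Boardman--Vogt tensor products of finitely many cofibrant relative operads to tensor products of $\infty$-operads. It exhibits $\Opi$ as a symmetric monoidal localization of the full subcategory of $\RelOp$ spanned by these tensor products.
\item No model structure on $\RelOp$ whose weak equivalences are the local equivalences satisfies the pushout-product axiom.
\end{enumerate}
\end{introthm}

Finally, forgetting $W$ gives a stable analog of Thomason's model structure on small categories \cite{Tho80}.

\begin{introthm}[Corollary \ref{cor:spectra}]\label{thm:D}
The category of colored operads in sets has a left proper combinatorial model structure that presents connective spectra.
\end{introthm}

Two difficulties arise that have no counterpart for categories. First, pushouts of operads can fail to be homotopy pushouts because of nullary operations and non-free symmetric group actions. We isolate a class of operadic Dwyer maps along which \emph{all} pushouts are homotopy pushouts. Second, a double barycentric subdivision does not produce broad posets, because it does not separate the inputs of an operation. We replace the first subdivision by a different construction that does.

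\subsection*{Relation with other works}
In \cite{ACP25} it is suggested that the model structure of Barwick and Kan should extend to operads, but this is not carried out. The proof there uses Pratali's theorem \cite{Pra25} that every $\infty$-operad is a localization of a $\Sigma$-free discrete operad. We use neither result, and Theorem \ref{thm:B} sharpens both. Our subdivision $\Sd$ and its root map are, however, modeled on Pratali's operad of elements and root functor.

The sequel \cite{ACP26} shows that a relative dendroidal Rezk nerve computes localization, by the method of Arakawa and Cnossen \cite{AC26}. The proof of Proposition \ref{prop:ex} combines that method with a classical bisimplicial argument (cf.\ \cite{LTW79}).

The overall strategy of Dwyer maps, twofold subdivision and transfer is due to Thomason \cite{Tho80} and to Barwick and Kan \cite{BK12}, and Lemma \ref{lem:sd-homotopy} adapts an argument of the latter. Our subdivision differs from theirs even for categories, and we do not claim that the cofibrations agree. The categorical counterpart of Proposition \ref{prop:dwyer} is due to Hackney, Ozornova, Riehl, and Rovelli \cite{HORR24}. Broad posets were introduced by Weiss \cite{Wei12}; the adjective ``simple'' follows \cite{Per18}.

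Johnson and Yau \cite{JY21} showed that operads model connective spectra as a relative category. Fuentes-Keuthan \cite{FK19} constructed a semi-model structure for connective spectra on \emph{based} multicategories, and a model structure on a full subcategory of these. Theorem \ref{thm:D} gives a model structure on all operads.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects what we need about $\infty$-operads, localization and broad posets. Section \ref{sec:main} constructs the model structure and proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:appl} proves Theorems \ref{thm:C} and \ref{thm:D}.

\begin{conv}
Operads are small, colored and symmetric, and they may have nullary operations. A category is regarded as an operad with only unary operations, and $|C|$ denotes its classifying space. Colimits in $\Op$, $\RelOp$ and $\dSet$ are ordinary colimits. Those in $\Opi$ and in presheaves of spaces are $\infty$-categorical.
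\end{conv}

\section{Preliminaries}\label{sec:prelim}

\subsection{Models of $\infty$-operads}
Let $\Den\subset\Op$ be the category of trees and $N\colon\Op\to\dSet$ the dendroidal nerve. We identify a tree with the dendroidal set it represents, and write $\eta$ for the tree with one edge and no vertex. Let $\PSh(\Den)$ be the $\infty$-category of presheaves of spaces on $\Den$. It contains $\dSet$ as the discrete presheaves.

\begin{thm}[Cisinski--Moerdijk]\label{thm:CM}
\leavevmode
\begin{enumerate}
\item The category $\dSet$ has a left proper combinatorial model structure whose cofibrations, the normal monomorphisms, are generated by the boundary inclusions $\partial T\to T$ \cite[Theorem 2.4]{CM11}. We write $\Opi$ for its localization at the weak equivalences.
\item There is a colimit-preserving functor $\Lambda\colon\PSh(\Den)\to\Opi$ that agrees with the localization functor on normal dendroidal sets \cite[Corollary 6.7]{CM13a}.
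\item Simplicial operads form a model category with generating cofibrations $\varnothing\to\eta$ and $C_k[\partial\Delta^n]\to C_k[\Delta^n]$, where $C_k[Z]$ is free on $k+1$ colors and a simplicial set $Z$ of $k$-ary operations. A map that is bijective on colors and a weak equivalence on all spaces of operations is a weak equivalence. Discrete operads are fibrant, and the homotopy coherent nerve is a right Quillen equivalence to $\dSet$ that extends $N$ \cite[Theorems 1.14 and 8.15]{CM13b}.
\end{enumerate}
\end{thm}

The functor $\Lambda$ agrees with the localization functor on all of $\dSet$. Indeed, choose a trivial fibration $Z\to\ast$ with $Z$ normal. In $\PSh(\Den)$, the normal replacement $X\times Z\to X$ is a colimit of the maps $T\times Z\to T$, and these are weak equivalences between normal objects. So $\Lambda$ inverts it.

Consequently, the localization functor $\Lambda\colon\dSet\to\Opi$ is left Kan extended from $\Den$, and it preserves filtered colimits and pushouts along monomorphisms. We regard an operad $\cO$ as the $\infty$-operad $\Lambda N\cO$.

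\subsection{Relative operads and their localization}
A \textbf{relative operad} is an operad $\cO$ with a wide subcategory $W$ of its category of unary operations. The morphisms of $W$ are its \textbf{weak equivalences}, and we usually omit $W$ from the notation. We write $\cO^\sharp$ when $W$ consists of all unary operations. Unless stated otherwise, the weak equivalences of a tree are its identities.

Relative operads and the maps preserving weak equivalences form a locally presentable category $\RelOp$. A colimit in $\RelOp$ is the colimit of the underlying operads, with the weak equivalences generated by those of the terms.

The \textbf{localization} $\gamma\colon\cO\to L\cO=\cO[W^{-1}]$ is the pushout of $\coprod_W[1]\to\coprod_W\eta$ along $\coprod_W[1]\to\cO$ in $\Opi$. It identifies $\Map(L\cO,\cQ)$ with the union of the components of $\Map(\cO,\cQ)$ consisting of the maps that invert $W$. It defines a functor $L\colon\RelOp\to\Opi$; see \cite[\S2]{ACP25}.

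\begin{rem}
In \cite{ACP25}, the subcategory $W$ is replete rather than wide. Adjoining all isomorphisms to $W$ is functorial and does not change $L$, so the two conventions give the same homotopy theory.
\end{rem}

The following is immediate from the universal property. Its last assertion holds because $N$ and $\Lambda$ preserve filtered colimits.

\begin{lem}\label{lem:colim}
If the underlying operads of a colimit diagram in $\RelOp$ form a colimit diagram in $\Opi$, then $L$ preserves that colimit. In particular, $L$ preserves filtered colimits.
\end{lem}

For colors $p,q$ of an operad, write $p\le q$ if $p$ is an input of an operation with output $q$. This is a preorder. A \textbf{sieve} is a full suboperad whose colors form a downward closed set, and $\dn p$ is the sieve of colors $\le p$. Sieves inherit weak equivalences by restriction.

\begin{lem}\label{lem:sieves}
Let $(\cP_i)$ be a monotone family of sieves in a relative operad $\cP$, indexed by a poset. Suppose that for every color there is a least $i$ such that $\cP_i$ contains it. Then $\cP=\colim\cP_i$ in $\RelOp$, and $L\cP\simeq\colim L\cP_i$.
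\end{lem}

\begin{proof}
A map from a tree to $\cP$ lands in $\cP_i$ exactly when its root does. So the poset of such $i$ has a least element and is contractible. It follows that $N\cP=\colim N\cP_i$, both in $\PSh(\Den)$ and in $\dSet$. Every weak equivalence of $\cP$ lies in some $\cP_i$. We conclude by the full faithfulness of $N$ and Lemma \ref{lem:colim}.
\end{proof}

A \textbf{natural weak equivalence} $f\Rightarrow g$ between maps $\cP\to\cO$ in $\RelOp$ is a family of weak equivalences $\alpha_p\colon fp\to gp$ such that $\alpha_p\circ f\varphi=g\varphi\circ(\alpha_{p_1},\dots,\alpha_{p_n})$ for every operation $\varphi\colon(p_1,\dots,p_n)\to p$. Equivalently, it is a map $\cP\times I^\sharp\to\cO$. Here $I$ has colors $0$ and $1$, with exactly one operation $(i_1,\dots,i_n)\to i$ if all $i_k\le i$ and none otherwise.

Let $w(\cP,\cO)$ be the category of maps and natural weak equivalences. Two maps are \textbf{homotopic} if they lie in the same component of it. This gives a notion of \textbf{homotopy equivalence}. A homotopy equivalence $\cP\to\cP'$ induces an equivalence $|w(\cP',\cO)|\to|w(\cP,\cO)|$.

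\begin{lem}\label{lem:homotopy}
Homotopy equivalences are local equivalences.
\end{lem}

\begin{proof}
A natural weak equivalence $f\Rightarrow g$ gives a morphism $\gamma f\to\gamma g$ of $\cP$-algebras in $L\cO$. Its components are invertible, so it is invertible \cite[Theorem 4.2]{CM11}. The universal property gives $Lf\simeq Lg$.
\end{proof}

\subsection{Broad posets}
An operad is a \textbf{broad poset} if it has at most one operation $(p_1,\dots,p_n)\to p$ for any given colors, and no nonidentity isomorphisms. It is \textbf{simple} if, in addition, the inputs of each operation are pairwise distinct.

Every tree $T$ is a simple broad poset. Its root $rT$ is its greatest edge, the edges $\ge e$ form a chain, and $T_e=\dn e$ is a tree with root $e$. A leaf is an edge that is not the output of a vertex. There is an operation $(e_1,\dots,e_n)\to e$ if and only if the $e_i$ are pairwise incomparable edges $\le e$ and every leaf $\le e$ is $\le$ some $e_i$. By adding the missing leaves, we see that any pairwise incomparable edges $\le e$ are among the inputs of an operation with output $e$.

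A \textbf{subtree} of an operad is a suboperad, not necessarily full, that is isomorphic to a tree. The subtrees of a tree are the tree itself and its proper faces.

\begin{lem}\label{lem:simple}
Let $\cP$ be a simple broad poset.
\begin{enumerate}
\item Two different inputs of an operation have no common lower bound.
\item An operation whose output is among its inputs is an identity, and $\le$ is a partial order.
\item The image of a map $f\colon S\to\cP$ from a tree is a subtree with root $f(rS)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A common lower bound would yield a composite operation with a repeated input.

(2) Any further input would be $\le$ the output, contradicting (1). If $p\le q\le p$, the composite of two operations witnessing this is therefore an identity. So both are unary and invertible, and $p=q$.

(3) Suppose that $f$ identifies two distinct edges. They are comparable, since incomparable edges are inputs of a common operation; call them $e<e'$. By (2), no edge $\le e'$ is incomparable with $e$. So the vertices between $e$ and $e'$ are unary, and $f$ sends them to identities. Thus $f$ factors through a degeneracy, which is a split epimorphism. By induction, we reduce to the case where $f$ is injective on edges, and then it is injective on operations.
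\end{proof}

\section{Main Result}\label{sec:main}

In this section we construct the adjunction $K\dashv\Ex$ and transfer the operadic model structure along it (Theorem \ref{thm:main}). We begin with the class of maps that will contain the generating cofibrations.

\subsection{Dwyer maps of operads}
The envelope $\Env(\cA)$ of an operad is the category of finite lists of colors. A morphism $(a_1,\dots,a_k)\to(a'_1,\dots,a'_l)$ consists of a function $\alpha\colon\{1,\dots,k\}\to\{1,\dots,l\}$ and, for each $j$, an operation $(a_i)_{\alpha(i)=j}\to a'_j$. If $\cA\subset\cB$ is a sieve, we call the colors of $\cA$ \textbf{old} and the other colors of $\cB$ \textbf{new}.

\begin{defn}
The inclusion of a sieve $\cA\subset\cB$ is a \textbf{Dwyer map} if, for every new color $b'$ and every (possibly empty) list $\bb$ of new colors, the presheaf $\cB(-,\bb;b')$ on $\Env(\cA)$ is empty or representable.
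\end{defn}

For posets, this is Thomason's notion.

\begin{prop}\label{prop:dwyer}
Let $\cA\subset\cB$ be a Dwyer map, let $f\colon\cA\to\cX$ be any map of operads, and let $\cY=\cX\amalg_{\cA}\cB$ in $\Op$.
\begin{enumerate}
\item This square is also a pushout in $\Opi$.
\item The operad $\cX$ is a sieve in $\cY$, and the remaining colors of $\cY$ are the new colors of $\cB$. Let $\bx$ be a list of colors of $\cX$. If $\cB(-,\bb;b')$ is empty, then so is $\cY(\bx,\bb;b')$. If it is represented by a list $\ba$, then composition with the universal operation is a bijection
\[
\Env(\cX)(\bx,f\ba)\xrightarrow{\ \cong\ }\cY(\bx,\bb;b').
\]
\end{enumerate}
\end{prop}

\begin{proof}
We compute the homotopy pushout in simplicial operads. Starting from the colors and attaching cells $C_k[\partial\Delta^n]\to C_k[\Delta^n]$, the small object argument gives trivial fibrations $\cA'\to\cA$ and $\cX'\to\cX$ that have cofibrant sources and are the identity on colors. Lift $f$ to $f'\colon\cA'\to\cX'$.

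Now adjoin the new colors to $\cA'$ and run the small object argument over $\cB$, using only cells with a new output. This gives a cofibration $\cA'\to\cB'$ and a map $\cB'\to\cB$. The latter is a weak equivalence on spaces of operations with a new output by construction, and on the others because $\cA$ is a sieve. Hence $\cY'=\cX'\amalg_{\cA'}\cB'$ is the homotopy pushout. Since $\pi_0$ is a left adjoint, $\pi_0\cY'=\cY$.

In simplicial degree $n$, the operads $\cB'_n$ and $\cY'_n$ are obtained from $\cA'_n$ and $\cX'_n$ by adjoining the new colors and the same set of free generators, all with new outputs. So $\cX'$ is a sieve in $\cY'$. Moreover, an operation of $\cY'_n$ with a new output is uniquely a tree of these generators with operations of $\cX'_n$ grafted onto its old leaves, and likewise for $\cB'_n$. Thus
\begin{equation}\label{eq:free}
\begin{split}
\cB'_n(-,\bb;b')&\cong\textstyle\coprod_t\Env(\cA'_n)(-,\ba_t),\\
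\cY'_n(\bx,\bb;b')&\cong\textstyle\coprod_t\Env(\cX'_n)(\bx,f'\ba_t).
\end{split}
\end{equation}
Here $t$ runs over the planar trees of generators with root $b'$, equipped with a color-preserving bijection between their new leaves and the entries of $\bb$, and $\ba_t$ is the list of old leaves of $t$.

Put $M=\cB(-,\bb;b')$ and $F=\Env(\cX)(\bx,f-)$, and define $M'$ and $F'$ in the same way from the resolutions. Consider the two-sided bar constructions and the maps
\[
\cY'(\bx,\bb;b')\longleftarrow B(F',\Env(\cA'),M')\longrightarrow B(F,\Env(\cA),M),
\]
the left one being induced by composition. The bar construction of a covariant functor and a representable presheaf is equivalent to the value of the functor at the representing object. By \eqref{eq:free}, the left map is therefore a weak equivalence for each fixed $n$, and hence on diagonals. The right map is a weak equivalence in each bar degree. Its target is empty if $M$ is, and is equivalent to the set $F(\ba)$ if $\ba$ represents $M$.

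So all spaces of operations of $\cY'$ are homotopy discrete, and $\cY'\to\cY$ is a weak equivalence. This proves (1), and passing to $\pi_0$ proves (2).
\end{proof}

\subsection{Subdivision}
\begin{defn}
Let $\cP$ be a relative simple broad poset. Its \textbf{subdivision} $\Sd\cP$ has the subtrees of $\cP$ as colors. There is a unique operation $(R_1,\dots,R_n)\to S$ if every $R_i\subset S$ and $(rR_1,\dots,rR_n)\to rS$ is an operation of $S$, and there is none otherwise. The \textbf{root map} $\rho\colon\Sd\cP\to\cP$ sends $S$ to $rS$. A unary operation of $\Sd\cP$ is a weak equivalence if its image under $\rho$ is one.
\end{defn}

This is again a relative simple broad poset, in which $R\le S$ if and only if $R\subset S$. By Lemma \ref{lem:simple}(3), taking images makes $\Sd$ a functor, and $\rho$ is natural.

\begin{lem}\label{lem:sd-homotopy}
\leavevmode
\begin{enumerate}
\item For a tree $T$, the map $\rho\colon\Sd T\to T$ is a homotopy equivalence.
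\item Let $\cP$ and $\cQ$ be relative simple broad posets, with $\cP$ finite. If $f,g\colon\cP\to\cQ$ are homotopic, then so are $\Sd f$ and $\Sd g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $e\mapsto T_e$ is a section, and $S\to T_{rS}$ is a natural weak equivalence.

(2) We may assume that there is a natural weak equivalence $f\Rightarrow g$. For an upward closed set $U$ of colors of $\cP$, the function equal to $g$ on $U$ and to $f$ elsewhere is a map of relative operads. Enlarging $U$ one color at a time, we may assume that $f$ and $g$ differ at only one color $p$.

For a subtree $S\subset\cP$, let $k(S)\subset\cQ$ be the suboperad generated by $f(S)$, by $g(S)$ and, if $p$ is an edge of $S$, by $fp\to gp$. If $p$ is not an edge of $S$, then $k(S)=g(S)$. Otherwise, insert a unary vertex into the edge $p$ of $S$. Send this vertex to $fp\to gp$, the vertex with output $p$ (if any) to its image under $f$, and every other vertex to its image under $g$. This defines a map from a tree with image $k(S)$.

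In both cases $k(S)$ is a subtree with root $g(rS)$. It contains $g(S)$ and depends monotonically on $S$. So $k$ is a map of relative operads $\Sd\cP\to\Sd\cQ$. The inclusions $f(S)\subset k(S)\supset g(S)$ give natural weak equivalences $\Sd f\Rightarrow k\Leftarrow\Sd g$.
\end{proof}

\begin{lem}\label{lem:sd-dwyer}
If $\cA$ is a sieve in a simple broad poset $\cP$, then $\Sd\cA\subset\Sd\cP$ is a Dwyer map. More precisely, let $\bR=(R_1,\dots,R_m)$ and $S$ be new subtrees. Let $e_1,\dots,e_l$ be the maximal old edges of $S$, and put
\[
J=\{j\mid e_j\not\le rR_i\text{ for all }i\}.
\]
If the presheaf $(\Sd\cP)(-,\bR;S)$ is nonempty, then it is represented by $(S_{e_j})_{j\in J}$.
\end{lem}

\begin{proof}
A subtree lies in $\cA$ if and only if its root does, so $\Sd\cA$ is a sieve. Suppose that the presheaf is nonempty. Then the $R_i$ lie in $S$ and their roots are pairwise incomparable.

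No $rR_i$ is $\le$ an old edge. Since the edges greater than a given edge form a chain, the old edges of $S$ incomparable with all the $rR_i$ are exactly the edges of the $S_{e_j}$ with $j\in J$. By nonemptiness, every leaf of $S$ is one of these or is $\le$ some $rR_i$.

Let $\ba$ be a list of old subtrees. By the description of the operations of a tree, there is an operation $(\ba,\bR)\to S$ if and only if the following two conditions hold. Each entry of $\ba$ lies in some $S_{e_j}$ with $j\in J$. For each $j\in J$, the roots of the entries lying in $S_{e_j}$ are the inputs of an operation of $S_{e_j}$ with output $e_j$. These conditions say that there is a morphism $\ba\to(S_{e_j})_{j\in J}$ in $\Env(\Sd\cA)$, and such a morphism is unique.
\end{proof}

Applying $\Sd$ twice would not lead to broad posets. For instance, gluing together the two leaves of a twice subdivided binary corolla creates an operation with a repeated input. We therefore use a different first step.

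\begin{defn}
For a tree $T$, let $GT$ be the following relative simple broad poset. A color is a pair $(\sigma,d)$, where $\sigma$ is a nonempty set of subtrees of $T$ totally ordered by inclusion, and $d$ is an edge of $\max\sigma$. There is an operation
\[
((\sigma_1,d_1),\dots,(\sigma_n,d_n))\to(\sigma,d)
\]
when every $\sigma_i\subset\sigma$ and $(d_1,\dots,d_n)\to d$ is an operation of $\max\sigma$. The weak equivalences are the operations $(\sigma',d)\to(\sigma,d)$. Let $\partial GT$ be the sieve of colors with $\max\sigma\ne T$.
\end{defn}

Taking images makes $G$ a functor on $\Den$, and $q\colon GT\to T$, $(\sigma,d)\mapsto d$, is natural. Put
\[
\Xi T=\Sd GT,\qquad \pi=q\rho\colon\Xi T\to T.
\]
The \textbf{support} of a color $S$ of $\Xi T$ with root $(\sigma,d)$ is the subtree $\max\sigma\subset T$. It is monotone in $S$, and it is compatible with taking images under maps of trees.

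Let $K\colon\dSet\to\RelOp$ be the colimit-preserving extension of $\Xi$. Its right adjoint is given by
\[
(\Ex\cO)_T=\RelOp(\Xi T,\cO).
\]

\begin{lem}\label{lem:xi}
Let $T$ be a tree.
\begin{enumerate}
\item The map $\pi\colon\Xi T\to T$ is a homotopy equivalence.
\item The map $K\partial T\to KT$ is the Dwyer map $\Sd\partial GT\subset\Sd GT$. The functors $\Lambda$ and $LK$ both preserve the expression of $\partial T$ as the colimit of the proper faces of $T$.
\item Let $S$ be a subtree of $GT$, and let $e_1,\dots,e_l$, with $l\ge1$, be pairwise incomparable edges of $S$ lying in $\partial GT$. Then $S_{e_1},\dots,S_{e_l}$ are among the inputs of a single operation of $\Sd\partial GT$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $q$ has the section $d\mapsto(\{T\},d)$, and there are natural weak equivalences $(\sigma,d)\to(\sigma\cup\{T\},d)\leftarrow(\{T\},d)$. So $q$ is a homotopy equivalence. Since $\pi=\rho\circ\Sd q$, the claim follows from Lemma \ref{lem:sd-homotopy}.

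(2) Each dendrex of $\partial T$ lies in a least proper face, namely its image. So $\partial T$ is the colimit of the proper faces $F$, both in $\dSet$ and in $\PSh(\Den)$. The map $\Xi F\to\Xi T$ is an isomorphism onto the sieve of colors whose support is contained in $F$. These sieves cover $\Sd\partial GT$ as in Lemma \ref{lem:sieves}. Apply that lemma and Lemma \ref{lem:sd-dwyer}.

(3) Write $rS=(\sigma,d)$ and $e_j=(\sigma_j,d_j)$. The chain $\tau=\sigma\setminus\{T\}$ contains every $\sigma_j$, so it is nonempty. The $e_j$ are among the inputs of an operation of $S$. Hence the $d_j$ are pairwise incomparable in $T$, and so in $\max\tau$. Complete them to an operation $(d_1,\dots,d_n)\to d'$ of $\max\tau$, and put $e_j=(\tau,d_j)$ for $j>l$.

Then $(e_1,\dots,e_n)\to(\tau,d')$ is an operation of $\partial GT$. Graft $S_{e_1},\dots,S_{e_l}$ onto this corolla, and let $S'$ be the image of the resulting tree in $\partial GT$. The required operation has output $S'$. Its inputs are $S_{e_1},\dots,S_{e_l}$ and the one-edge subtrees on $e_{l+1},\dots,e_n$.
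\end{proof}

\subsection{The functor $\Ex$ computes localization}
By Lemmas \ref{lem:homotopy} and \ref{lem:xi}(1), the map $L\pi\colon LKT\to T$ is a natural equivalence. Since $\Lambda$ is left Kan extended from $\Den$, the inverse of $L\pi$ extends to a natural transformation
\[
\theta_X\colon\Lambda X\to LKX,\qquad X\in\dSet.
\]
Composing with the counit gives a natural map $\varepsilon\colon\Lambda\Ex\cO\to LK\Ex\cO\to L\cO$.

Precomposition with $\pi$ defines a natural map $N\cO\to\Ex\cO$, and hence $\iota\colon\cO\to\Lambda\Ex\cO$. The restriction of $\varepsilon\iota$ along $x\colon T\to\cO$ is $Lx\circ L\pi\circ(L\pi)^{-1}$, naturally in $x$. Therefore $\varepsilon\iota\simeq\gamma$.

\begin{prop}\label{prop:ex}
The map $\varepsilon\colon\Lambda\Ex\cO\to L\cO$ is an equivalence for every relative operad $\cO$.
\end{prop}

\begin{proof}
\emph{Step 1: $\Lambda\Ex$ inverts homotopy equivalences.} Let $E$ be the dendroidal set whose $T$-dendrices are the labelings of the edges of $T$ by $0$ and $1$. The map $E\to\ast$ lifts against all boundary inclusions. So $X\times E\to X$ is a weak equivalence for every $X$.

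A labeling of $T$ determines a map $\Xi T\to I^\sharp$, which sends a color to the largest label on its support. This is natural in $T$. It thus defines a map $E\to\Ex I^\sharp$, which takes the constant labelings to the constant maps. A natural weak equivalence $\cP\times I^\sharp\to\cO$ from $f$ to $g$ now gives a map
\[
\Ex\cP\times E\to\Ex\cP\times\Ex I^\sharp=\Ex(\cP\times I^\sharp)\to\Ex\cO.
\]
It restricts to $\Ex f$ and $\Ex g$ along the two constant sections of $\Ex\cP\times E\to\Ex\cP$. Hence $\Lambda\Ex f\simeq\Lambda\Ex g$.

\emph{Step 2: $\varepsilon$ has a natural section.} There are maps in both directions between $T$ and $\Xi T$, so $\Xi T$ maps to $\eta$ if and only if $T$ does. Thus $\Ex\eta=\eta$. The map $[1]^\sharp\to\eta$ is a homotopy equivalence, so $\Lambda\Ex[1]^\sharp\simeq\eta$ by Step 1.

Every weak equivalence of $\cO$ is classified by a map $[1]^\sharp\to\cO$. By naturality, $\iota$ inverts it. So $\iota\simeq\varphi\gamma$ for a natural transformation $\varphi\colon L\to\Lambda\Ex$. From $\varepsilon\iota\simeq\gamma$ we get $\varepsilon\varphi\simeq\id$.

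\emph{Step 3: $\varphi$ has a section.} Let $\cO^{[m]}$ be the relative operad whose colors are the strings of $m$ composable weak equivalences of $\cO$. Its operations are the compatible families of $m+1$ operations of $\cO$, and its weak equivalences are defined componentwise. These form a simplicial object, and $\RelOp(\cP,\cO^{[\bullet]})$ is the nerve of $w(\cP,\cO)$. Consider
\[
\colim_{[m]}\cO^{[m]}\xrightarrow{\ \gamma\ }\colim_{[m]}L\cO^{[m]}\xrightarrow{\ \varphi\ }\colim_{[m]}\Lambda\Ex\cO^{[m]}
\]
in $\Opi$. The composite is obtained by applying $\Lambda$ to the map in $\PSh(\Den)$ whose value at $T$ is $\pi^*\colon|w(T,\cO)|\to|w(\Xi T,\cO)|$. It is therefore an equivalence, by Lemma \ref{lem:xi}(1).

On the other hand, the degeneracy $\cO\to\cO^{[m]}$ is a homotopy equivalence, with inverse the evaluation at $0$. By Lemma \ref{lem:homotopy} and Step 1, the last two simplicial objects are essentially constant. So the second map is $\varphi_{\cO}$, which thus has a section. It also has the retraction $\varepsilon$, so both maps are equivalences.
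\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
A \textbf{relative cell complex} is a transfinite composite of pushouts of the maps $K\partial T\to KT$, and a \textbf{cofibration} is a retract of one. Thus $K$ carries normal monomorphisms to cofibrations. We call $\cX$ a \textbf{cell complex} if $\varnothing\to\cX$ is a relative cell complex.

\begin{lem}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item The functor $L$ preserves all pushouts along cofibrations.
\item If $X\to Y$ is a normal monomorphism, then $LKX\to LKY$ is the pushout of $\Lambda X\to\Lambda Y$ along $\theta_X$. In particular, $\theta_Y$ is an equivalence if $Y$ is normal.
\item Every cell complex is a relative simple broad poset.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $K\partial T\to KT$, this follows from Lemma \ref{lem:xi}(2), Proposition \ref{prop:dwyer}(1) and Lemma \ref{lem:colim}. The property passes to pushouts, to retracts and, since $L$ preserves filtered colimits, to transfinite composites.

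(2) The maps $\theta_T$ are equivalences, and so are the maps $\theta_{\partial T}$ by Lemma \ref{lem:xi}(2). So the claim holds for boundary inclusions. Both $\Lambda$ and $LK$ preserve filtered colimits and pushouts along normal monomorphisms. Hence the normal monomorphisms for which the claim holds are closed under pushouts, transfinite composites and retracts.

(3) Simple broad posets are closed under filtered unions. So let $\cX$ be one, and let $\cY$ be obtained by attaching a cell along $f\colon\Sd\partial GT\to\cX$. By Proposition \ref{prop:dwyer}(2), we need only examine operations with a new output $S$. In the notation of Lemma \ref{lem:sd-dwyer}, a nonempty set of these has the form
\begin{equation}\label{eq:cell}
\cY(\bx,\bR;S)\cong\Env(\cX)\bigl(\bx,(y_j)_{j\in J}\bigr),\qquad y_j=f(S_{e_j}).
\end{equation}
By Lemma \ref{lem:xi}(3), the $y_j$ are among the inputs of one operation of $\cX$. By Lemma \ref{lem:simple}(1), no two of them have a common lower bound. So each entry of $\bx$ can be assigned to at most one $y_j$. It follows that the set \eqref{eq:cell} is a singleton and that $\bx$ has no repeated entry.

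The list $\bR$ has no repeated entry either, and its entries are contained in $S$, because $\bR$ is among the inputs of an operation of $\Xi T$ with output $S$. The containment shows that isomorphic new colors are equal. An old color and a new color cannot be isomorphic, since $\cX$ is a sieve.
\end{proof}

\begin{thm}\label{thm:main}
There is a left proper combinatorial model structure on $\RelOp$ whose weak equivalences are the local equivalences and whose cofibrations are those defined above. The functor $\Ex$ creates its weak equivalences and fibrations, there is a natural equivalence $\Lambda\Ex\simeq L$, and $K\dashv\Ex$ is a Quillen equivalence. Every cofibrant object is a relative simple broad poset.
\end{thm}

\begin{proof}
By Proposition \ref{prop:ex}, we have $\Lambda\Ex\simeq L$. So $\Ex f$ is a weak equivalence exactly when $f$ is a local equivalence.

Since $\RelOp$ is locally presentable, Kan's transfer theorem \cite[Theorem 11.3.2]{Hir03} gives the model structure and the Quillen adjunction once we check one condition: transfinite composites of pushouts of maps $Kj$, with $j$ a trivial cofibration of $\dSet$, must be local equivalences. By Lemma \ref{lem:cells}(2), $LKj$ is an equivalence. By Lemma \ref{lem:cells}(1), every pushout of $Kj$ is then a local equivalence. The condition follows because $L$ preserves filtered colimits.

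Left properness follows from Lemma \ref{lem:cells}(1). A cofibrant object is a retract of a cell complex, so it is a simple broad poset by Lemma \ref{lem:cells}(3).

Finally, let $X$ be normal, and let $u\colon KX\to\cO$ and $v\colon X\to\Ex\cO$ be adjoint maps. Naturality of $\theta$ gives $Lu\circ\theta_X\simeq\varepsilon\circ\Lambda v$. Both $\theta_X$ and $\varepsilon$ are equivalences, so $u$ is a weak equivalence if and only if $v$ is. Thus $K\dashv\Ex$ is a Quillen equivalence.
\end{proof}

\begin{cor}\label{cor:posets}
Let $\mathsf{C}\subset\RelOp$ be a full subcategory containing the cofibrant objects, such as the category of relative simple broad posets. Then $L$ induces an equivalence $\mathsf{C}[\loc^{-1}]\xrightarrow{\sim}\Opi$.
\end{cor}

\begin{proof}
For $\mathsf{C}=\RelOp$, this follows from the Quillen equivalence and $\Lambda\Ex\simeq L$. In general, a cofibrant replacement functor is inverse to the inclusion $\mathsf{C}\subset\RelOp$ up to natural local equivalences.
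\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The Boardman--Vogt tensor product}
The Boardman--Vogt tensor product $\cP\otimes\cQ$ has pairs $(p,q)$ as colors. It is generated by operations $\varphi\otimes q$ and $p\otimes\psi$, subject to the relations of $\cP$ and $\cQ$ and to interchange. For relative operads, we let its weak equivalences be generated by the $w\otimes q$ and $p\otimes w$ with $w$ a weak equivalence. This makes $\RelOp$ symmetric monoidal. Tensoring preserves natural weak equivalences, and hence homotopy equivalences.

Write $\boxtimes$ for Lurie's tensor product on $\Opi$, which preserves colimits in each variable. We use the following result of Hinich and Moerdijk \cite[\S5]{HM24}, \cite{HM25}: the functor $\Op\to\Opi$ is lax symmetric monoidal, and its structure map $T_1\boxtimes\dots\boxtimes T_n\to T_1\otimes\dots\otimes T_n$ is an equivalence when the $T_i$ are trees.

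Equivalences of algebras are detected on colors. So $L\cP_1\boxtimes\dots\boxtimes L\cP_n$ is the localization of $\cP_1\boxtimes\dots\boxtimes\cP_n$ at the arrows that are weak equivalences in one coordinate and identities in the others. In other words, localization is compatible with the tensor product of relative $\infty$-operads \cite[\S1.2]{ACP26}. Hence $L$ is lax symmetric monoidal \cite[Proposition 2.2.1.9]{HA}. Its structure map
\[
\mu\colon L\cP_1\boxtimes\dots\boxtimes L\cP_n\to L(\cP_1\otimes\dots\otimes\cP_n)
\]
is obtained from that of the underlying operads by localizing both sides at the same arrows. In particular, $\mu$ is an equivalence for trees with arbitrary weak equivalences.

To pass from trees to cofibrant objects, we show that cell complexes look like trees locally.

\begin{lem}\label{lem:local}
Let $p$ be a color of a cell complex. There is an idempotent map of operads $c\colon\dn p\to\dn p$ such that every color $x\le p$ has a weak equivalence $x\to cx$, and the full suboperad on the fixed colors of $c$ is a tree.
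\end{lem}

\begin{proof}
Each stage of a cell complex is a sieve in all later stages, with the same weak equivalences. By induction, we may therefore assume the claim for $\cX$ and prove it for a new color $S$ of $\cY$, in the notation of Lemma \ref{lem:cells}(3).

Let $e_1,\dots,e_l$ be the maximal old edges of $S$, and put $y_j=f(S_{e_j})$. By \eqref{eq:cell}, the sieve $\dn S$ of $\cY$ consists of the new subtrees of $S$ and the sieves $\dn y_j$ of $\cX$. The latter are pairwise disjoint, by Lemmas \ref{lem:xi}(3) and \ref{lem:simple}(1). Let $c_j$ be an idempotent of $\dn y_j$ as in the statement, with fixed tree $T_j$. It fixes $y_j$, which is thus the root of $T_j$. Define $c=c_j$ on $\dn y_j$, and $cR=S_{rR}$ for a new subtree $R\subset S$. This function is idempotent, and the required weak equivalences exist.

We check that $c$ is a map of operads. Operations in $\dn y_j$ are preserved by $c_j$. By Proposition \ref{prop:dwyer}(2), it remains to treat the image in $\cY$ of an operation $(\ba,\bR)\to R'$ of $\Xi T$, with $\ba$ old and $\bR$, $R'$ new subtrees of $S$. Looking at roots, we see that $\Xi T$ also has an operation $(\ba,c\bR)\to cR'$. By Lemma \ref{lem:sd-dwyer}, this factors as a morphism $\ba\to(S_{e_j})_{j\in J}$ followed by an operation $((S_{e_j})_{j\in J},c\bR)\to cR'$, for some $J\subset\{1,\dots,l\}$. Applying $f$ and then the $c_j$ to the first factor gives a morphism $cf\ba\to(y_j)_{j\in J}$. Composing with the image of the second factor gives the required operation $(cf\ba,c\bR)\to cR'$.

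The fixed colors are the edges of the $T_j$ and the subtrees $S_d$ for the new edges $d$ of $S$. By \eqref{eq:cell}, an operation $(\bx,S_{d_1},\dots,S_{d_m})\to S_d$ between fixed colors amounts to an operation $((e_j)_{j\in J},d_1,\dots,d_m)\to d$ of $S$, together with a morphism $\bx\to(y_j)_{j\in J}$ made of operations of the $T_j$. So the fixed colors span the tree obtained from $S$ by replacing each $S_{e_j}$ with $T_j$.
\end{proof}

\begin{thm}\label{thm:tensor}
The map $\mu$ is an equivalence whenever $\cP_1,\dots,\cP_n$ are cofibrant. Let $\mathsf{C}\subset\RelOp$ be the full subcategory of objects isomorphic to finite tensor products of cofibrant objects. Then $L$ induces an equivalence of symmetric monoidal $\infty$-categories
\[
(\mathsf{C}[\loc^{-1}],\otimes)\xrightarrow{\ \sim\ }(\Opi,\boxtimes).
\]
\end{thm}

\begin{proof}
Equivalences are closed under retracts, so we may assume that the $\cP_i$ are cell complexes. Enlarge the weak equivalences of each $\cP_i$ to all the unary operations that become invertible in $L\cP_i$. This changes neither side of $\mu$, and the weak equivalences now satisfy two-out-of-three. The idempotents of Lemma \ref{lem:local} then preserve weak equivalences. So each $\dn p\subset\cP_i$ is homotopy equivalent to a tree with some weak equivalences. By Lemma \ref{lem:homotopy}, $\mu$ is an equivalence for $\dn p_1,\dots,\dn p_n$, for any colors $p_i$ of $\cP_i$.

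Consider the colors of $\cP_1\otimes\dots\otimes\cP_n$ that are $\le(p_1,\dots,p_n)$ in each coordinate. Every generator and every relation whose output is such a color involves only such colors. So these colors span a sieve, and this sieve is $\dn p_1\otimes\dots\otimes\dn p_n$ as a relative operad. Lemma \ref{lem:sieves} gives
\[
L\cP_i\simeq\colim_{p_i}L(\dn p_i),\qquad
L(\cP_1\otimes\dots\otimes\cP_n)\simeq\colim_{(p_1,\dots,p_n)}L(\dn p_1\otimes\dots\otimes\dn p_n).
\]
Since $\boxtimes$ preserves colimits in each variable, $\mu$ is a colimit of equivalences. This proves the first claim.

By associativity, $L$ is now symmetric monoidal on $\mathsf{C}$. In particular, local equivalences in $\mathsf{C}$ are stable under $\otimes$. The second claim follows from Corollary \ref{cor:posets} and the universal property of symmetric monoidal localization \cite[Proposition 4.1.7.4]{HA}.
\end{proof}

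No choice of cofibrations upgrades this to a monoidal model structure.

\begin{thm}\label{thm:nogo}
There is no model structure on $\RelOp$ whose weak equivalences are the local equivalences and which satisfies the pushout-product axiom for $\otimes$.
\end{thm}

\begin{proof}
Suppose that there is one. We will use only relative categories, on which $\otimes$ is the cartesian product. The space $|D|$ is the groupoid completion of $LD$, and $L$ is the localization functor of the model structure by Corollary \ref{cor:posets}. So $|-|$ inverts local equivalences and carries homotopy pushouts to pushouts of spaces.

A cofibrant replacement of $\eta$ has a color, so $\eta$ is a retract of it and is cofibrant. Choose a cylinder $\eta\amalg\eta\to C\to\eta$. Then $C$ is a relative category with $|C|$ contractible. The inclusion $\eta\to C$ of the first endpoint, which we call $0$, is a trivial cofibration. Hence so is $C\vee C\to C\times C$.

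\emph{Case 1: there is an arrow $0\to c$ but no arrow $c\to0$.} The arrow $0\to c$ defines a functor $[1]\to C$. It has a retraction, which sends an object to $0$ exactly when it admits an arrow to $0$. So $[1]\vee[1]\to[1]\times[1]$, with the wedge taken at $0$, is a retract of $C\vee C\to C\times C$ as a functor.

Let $D$ be the category $x\rightrightarrows y\to z$ in which the two composites agree. Map $[1]\vee[1]$ to $D$ by sending both arrows to $y\to z$. The composite $C\vee C\to[1]\vee[1]\to D^\sharp$ is a map of relative categories. The pushout $Z$ of $C\times C$ along it receives a trivial cofibration from $D^\sharp$. Since $D$ has a terminal object, $|Z|$ is contractible.

Now $Z$ has the pushout $D'=D\amalg_{[1]\vee[1]}([1]\times[1])$ as a retract, so $|D'|$ is contractible too. But $D'$ is the category $x\rightrightarrows y\to z\rightrightarrows t$ with exactly one arrow from each of $x,y$ to each of $z,t$. This is the join of two copies of $\bullet\rightrightarrows\bullet$, so $|D'|\simeq S^1\ast S^1=S^3$, a contradiction.

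\emph{Case 2: there is an arrow $c\to0$ but no arrow $0\to c$.} This is dual to Case 1.

\emph{Case 3: neither holds.} Since $C$ is connected, every object then receives an arrow from $0$. Let $Q=C\amalg_{\eta\amalg\eta}\eta$, with base point $\ast$. The map $\eta\to Q$ is a cofibration, and $|Q|\simeq S^1$. So $Q\vee Q\to Q\times Q$ is a cofibration between cofibrant objects, and $Q\wedge Q=(Q\times Q)\amalg_{Q\vee Q}\eta$ has classifying space $S^2$.

For objects $a,a'$ of $Q$, choose arrows $u\colon\ast\to a$ and $u'\colon\ast\to a'$, and let $\kappa_{a,a'}$ be the image of $(u,u')$ in $Q\wedge Q$. We have $(u,u')=(\id_a,u')\circ(u,\id_\ast)$, and $(u,\id_\ast)$ becomes an identity. So $\kappa_{a,a'}$ is independent of $u$, and likewise of $u'$. In particular, it is the identity if $a$ or $a'$ is $\ast$. The independence also shows that $\kappa$ is natural with respect to the images of the arrows of $Q\times Q$, which generate $Q\wedge Q$. Thus $\kappa$ is a natural transformation from a constant functor to the identity, and $|Q\wedge Q|$ is contractible. This is again a contradiction.
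\end{proof}

\subsection{Thomason model structures on operads}
Let $K_0\colon\dSet\to\Op$ be the composite of $K$ with the forgetful functor. Its right adjoint is $\Ex_0\cO=\Ex(\cO^\sharp)$.

\begin{thm}\label{thm:thomason}
Let $\mathbf{M}$ be a combinatorial left Bousfield localization of the operadic model structure on $\dSet$ in which $[1]\to\eta$ is a weak equivalence. Then $\Op$ has a left proper combinatorial model structure in which $f$ is a weak equivalence if and only if $Nf$ is one in $\mathbf{M}$. The adjunction $K_0\colon\mathbf{M}\rightleftarrows\Op\colon\Ex_0$ is a Quillen equivalence, and cofibrant operads are simple broad posets.
\end{thm}

\begin{proof}
Let $\lambda$ be the colimit-preserving localization functor from $\Opi$ to the underlying $\infty$-category of $\mathbf{M}$. It inverts $[1]\to\eta$, so it inverts $\gamma\colon\cO\to L(\cO,W)$ for every $W$. Thus $\lambda L$ depends only on the underlying operad.

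Proposition \ref{prop:ex} now gives $\lambda\Lambda\Ex_0\cO\simeq\lambda\cO$, naturally in $\cO$. So $\Ex_0$ creates the stated weak equivalences. A pushout of $K_0X\to K_0Y$ along $K_0X\to\cO$ is the underlying operad of the pushout of $KX\to KY$ along $KX\to\cO^\sharp$. Hence Lemma \ref{lem:cells} remains true with $K_0$, $\lambda\Lambda$ and $\cO\mapsto\lambda\cO$ in place of $K$, $\Lambda$ and $L$. The functor $\cO\mapsto\lambda\cO$ also preserves filtered colimits. These are the only facts used in the proof of Theorem \ref{thm:main}, which therefore applies with the same substitutions.
\end{proof}

\begin{cor}\label{cor:spectra}
The category $\Op$ has a left proper combinatorial model structure that presents connective spectra. Its weak equivalences are the maps whose dendroidal nerves are stable equivalences.
\end{cor}

\begin{proof}
Ba\v{s}i\'c and Nikolaus \cite{BN14} construct the stable model structure on $\dSet$ and show that it presents connective spectra. It is a combinatorial left Bousfield localization of the operadic model structure in which all horn inclusions are weak equivalences. In particular, $[1]\to\eta$ is a weak equivalence, so Theorem \ref{thm:thomason} applies.
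\end{proof}

\end{document}
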